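\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\la}{\lambda}
\newcommand{\va}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\allowdisplaybreaks

\title{Determination of a source term in a diffusion equation by observations after incidents: a stability criterion and optimal rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the equation $\partial_tu=\Delta u+\mu(t)f(x)$ in a bounded domain of $\R^d$, we study the determination of $\mu(t)$, $0<t<T$, from values $u(x_0,t)$ taken only after the source has stopped. Cheng, Lu and Yamamoto showed that uniqueness is equivalent to a M\"untz condition, and conjectured a weak conditional stability, such as a logarithmic one. Under an a priori bound in $H^s(0,T)$ we prove
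\begin{itemize}
\item a necessary and sufficient condition for logarithmic stability, and another one for the best possible rate $|\log\ep|^{-s}$, both for every domain, $f$ and $x_0$;
\item two-sided estimates of the modulus of continuity, which have the same form on both sides for every $f$ if $d=2$ and for almost every $f$ if $d\ge3$.
\end{itemize}
In a rectangular box, logarithmic stability holds for every nonzero compactly supported $f$ and almost every $x_0$. In a ball it can fail: for generic $f\in C_0^\infty$, uniqueness holds but the stability is worse than any prescribed rate. The proofs locate and count the zeros of the Laplace transform of $\mu$.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded domain, and let $u=u_\mu$ solve
\[
\begin{cases}
\partial_tu=\Delta u+\mu(t)f(x), & x\in\Omega,\ t>0,\\
u(x,0)=0, & x\in\Omega,\\
u(x,t)=0, & x\in\partial\Omega,\ t>0.
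\end{cases} \tag{1.1}
\]
The functions $f\in L^2(\Omega)$ and $\mu\in L^2(0,T)$ are real, and $\mu(t)=0$ for $t>T$. No smoothness of $\partial\Omega$ is needed except in \S1.5. We fix $x_0\in\Omega$ and $T<T_1<T_2$.

\head{Inverse Problem.}{\it Given $f$, find $\mu$ from $u_\mu(x_0,t)$, $T_1<t<T_2$.}
\medskip

Let $\la_1<\la_2<\cdots$ be the distinct Dirichlet eigenvalues of $-\Delta$, let $N(r)$ count those in $[0,r]$, and let $P_j$ be the eigenprojections. For $t>T$ we have
\[
u_\mu(x_0,t)=\int_0^TK(t-t')\mu(t')\,dt',\quad
K(t):=\sum_{j}c_je^{-\la_jt},\quad c_j:=(P_jf)(x_0). \tag{1.2}
\]
Thus the data involve $K$ on $I:=[a,T_2]$, where $a:=T_1-T$.

For smooth $\Omega$ and $f\in C_0^\infty(\Omega)$, Cheng, Lu and Yamamoto \cite[Theorem 2]{CLY} proved that uniqueness holds if and only if
\[
\sum_{c_j\ne0}\frac1{\la_j}=\infty. \tag{1.3}
\]
This excludes $d=1$. They left the stability open, and conjectured a weak rate, such as a logarithmic one, under an a priori bound on $\mu$.

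When the observation begins at $t=0$, one has a Volterra equation, and stability is known: see Cannon and P\'erez Esteva \cite{CE}, Saitoh, Tuan and Yamamoto \cite{STY}, and Li, Liu and Yu \cite{LLY} for sharp H\"older rates. For data after the incident, uniqueness for fractional equations is studied in Janno and Kian \cite{JK}, Yamamoto \cite{Y}, and Yu, Li and Liu \cite{YLL}. We know of no stability estimate for the problem above. Rates in M\"untz's theorem itself are classical (Bak and Newman \cite{BN}, von Golitschek \cite{Go}). Here, however, the moments of $\mu$ are hidden in a noisy Dirichlet series whose gaps and coefficients have no lower bound.

We fix $s>0$, write $\|\cdot\|$ for the norm of $L^2(0,T)$, and set
\[
D(\mu):=\|u_\mu(x_0,\cdot)\|_{L^2(T_1,T_2)},\quad
\omega(L):=\sup\{\|\mu\|;\ \|\mu\|_{H^s(0,T)}\le1,\ D(\mu)\le e^{-L}\}.
\]
If $\|\mu_1-\mu_2\|_{H^s}\le M$ and the data differ by at most $\ep$, then the best possible estimate is $\|\mu_1-\mu_2\|\le M\omega(\log(M/\ep))$. We put
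\[
\theta^*:=\sup\{\theta\ge0;\ \omega(L)=O(L^{-\theta})\mbox{ as }L\to\infty\},
\]
so that {\it logarithmic stability} means $\theta^*>0$. The positive constants $c,C$ may depend on all the fixed data, but not on $\mu$ or on the variable parameters $L,X,R,\rho$ below.

\head{\S1.1. Criterion for logarithmic stability.}

For large $X$, we cut the sequence $\{\la_j\}$ at every gap of length at least $e^{-X}$, and call the pieces {\it clusters of level $X$}. A cluster $J$ is {\it visible} if
\[
\xi_J:=\min J\le X\quad\mbox{and}\quad |c_J|\ge e^{-X},\quad\mbox{where } c_J:=\sum_{\la_j\in J}c_j.
\]
Let $V(X)$ be the set of the $\xi_J$ for visible $J$. For $\tau>0$ and $0<\alpha<1$, we set
\[
r_\tau(X):=\min\Big\{R\ge1;\ \sum_{\xi\in V(X)}\frac2{R+\xi}\le\tau\Big\},\qquad
\Sigma(\alpha):=\liminf_{X\to\infty}\sum_{\xi\in V(X)}\frac2{X^\alpha+\xi}.
\]

\head{Theorem 1.}{\it
(i) Let $0<\tau_1<T<\tau_2$. For all large $L$ and $X$,
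\begin{align}
\omega(L)&\ge c\,r_{\tau_1}(X)^{-s} &&\mbox{if }X\ge CL, \tag{1.4}\\
\omega(L)&\le C\min\{X,r_{\tau_2}(X)\}^{-s} &&\mbox{if }L\ge CX^{d+1}. \tag{1.5}
\end{align}
(ii) Logarithmic stability holds if and only if $\Sigma(\alpha)>0$ for some $\alpha\in(0,1)$. In particular, it does not depend on $s,T,T_1,T_2$.}
\medskip

The function $r_\tau$ tends to $\infty$ if (1.3) holds, and is bounded otherwise. By compactness, uniqueness in $H^s(0,T)$ is equivalent to $\omega(L)\to0$. Hence (i) contains the theorem of \cite{CLY}, and gives a stability estimate in every case of uniqueness.

\head{\S1.2. Order of the modulus of continuity.}

For a finite multiset $S\subset\C$, let $\mathcal E(S)$ be spanned by the functions $t^ke^{-\xi t}$, where $\xi\in S$ and $k$ is less than the multiplicity of $\xi$. Let $E(S)$ be the distance in $C(I)$ from $K$ to $\mathcal E(S)$. We call $S$ {\it $(R,\tau)$-admissible} if it is invariant under conjugation and
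\[
\Re\xi\ge-\frac R2\quad(\xi\in S),\qquad \sum_{\xi\in S}\frac2{R+\Re\xi}\le\tau .
\]
We define
\[
R_\tau(L):=\inf\{R\ge1;\ E(S)\le e^{-L}\mbox{ for some $(R,\tau)$-admissible }S\}.
\]
We call $f$ {\it cancellation-free} if, for some $c,C>0$,
\[
\sum_j|(P_ju_\mu(\cdot,T_1))(x_0)|\le CD(\mu)^c\quad\mbox{whenever }\|\mu\|\le1. \tag{1.6}
\]
Almost every $f$ has this property, in the following sense.

\head{Proposition 1.}{\it
(i) If all $c_j\ge0$, then $f$ is cancellation-free.\\
(ii) There is $h\in C_0^\infty(\Omega)$ such that, for every $f\in L^2(\Omega)$, the function $f+\sigma h$ is cancellation-free for almost every $\sigma\in\R$.}
\medskip

We set $\beta=1$ if $f$ is cancellation-free, and $\beta=\frac d{2d-2}$ otherwise. Note that $\beta=1$ for every $f$ when $d=2$.

\head{Theorem 2.}{\it
Let $0<\tau_1<T<\tau_2$. For all large $L$,
\[
c\,R_{\tau_1}(L)^{-s}\le\omega(L)\le C\,R_{\tau_2}(cL^\beta)^{-s}. \tag{1.7}
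\]}

For $\beta=1$, the two sides differ only by constants and by the numbers $\tau_1,\tau_2$, which are arbitrarily close to $T$. Under a weak gap condition, we can read off $\theta^*$ from the M\"untz sums.

\head{Proposition 2.}{\it
Let $\beta=1$. Assume that, for each $\ep>0$, we have $\la_{j+1}-\la_j\ge\exp(-\la_j^\ep)$ for large $j$. Then $\Sigma(\alpha)>T$ implies $\theta^*\ge s\alpha$, and $\Sigma(\alpha)<T$ implies $\theta^*\le s\alpha$.}

\head{Example 1 (the exponent depends on $T$).}
Let $\Omega=(0,\pi)^2$ and $x_0=\pi(\sqrt2-1)(1,1)$. We write each prime $p\equiv1\pmod 4$ as $m_1^2+m_2^2$ with $0<m_1<m_2$, and set $f=\sum_pe^{-\sqrt p}\sin m_1x_1\sin m_2x_2$. Since $|\sin\pi m\sqrt2|\ge c/m$, the set $V(X)$ consists of these primes up to $X$. Mertens' theorem for progressions gives $\Sigma(\alpha)=\log(1/\alpha)$. Hence $\theta^*=se^{-T}$.

\head{Example 2 (for $d\ge3$, the signs of the $c_j$ matter).}
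Let $\Omega=\prod_{i=1}^d(0,\ell_i)$, where the $\ell_i^{-2}$ are algebraic and rationally independent, and let $x_0^i=(\sqrt2-1)\ell_i$. The eigenvalues are simple. By Liouville's inequality, their gaps and the moduli of the normalized eigenfunctions at $x_0$ are at least $c\la_j^{-C}$.

We take $1<q<d/2$, a large $X_1$, and $X_{k+1}=X_k^q$. The block $(X_k,2X_k]$ contains $n_k\asymp X_k^{d/2}$ eigenvalues. On it we choose an extreme point of
\[
\Big\{w\in[-1,1]^{n_k};\ \sum_jw_j\la_j^i=0\mbox{ for }0\le i<\lfloor n_k/2\rfloor\Big\}.
\]
At least half of its coordinates are $\pm1$. We define a smooth $f$ by $c_j=e^{-\sqrt{X_k}}w_j$ on the blocks and $c_j=0$ elsewhere. Since $n_k/X_{k+1}\to\infty$, we have $\Sigma(\alpha)=\infty$ for all $\alpha<1$.

By Taylor's formula, the $k$-th block contributes at most $n_k(CX_k/n_k)^{\lfloor n_k/2\rfloor}\le e^{-n_k}$ to $K$ on $I$. Keeping only the first $k$ blocks, we obtain $R_\tau(L)\le Cn_k\le CL^{1/q}$ for $L=n_{k+1}-1$. Thus $\theta^*\le s/q$. If each $c_j$ is replaced by $|c_j|$, then Propositions 1 and 2 give $\theta^*\ge s$. So Proposition 2 is false without the assumption $\beta=1$.

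\head{Remark.}
When $d\ge3$ and $f$ is not cancellation-free, we do not determine the exact order of $\omega$ in general, and we do not know whether $\frac d{2d-2}$ is optimal in (1.7). The criteria in Theorem 1 (ii) and Theorem 3 (ii) have no such restriction.

\head{\S1.3. The best possible rate.}

Let $E_n$ be the infimum of $E(S)$ over all $S\subset\C$ with at most $n$ elements.

\head{Theorem 3.}{\it
(i) We always have $\omega(L)\ge cL^{-s}$ for large $L$.\\
(ii) We have $\omega(L)\asymp L^{-s}$ if and only if $\liminf_{n\to\infty}E_n^{1/n}>0$.\\
(iii) Suppose that $\gamma\in(0,1)$ and a set $\mathcal J$ of eigenvalues satisfy
\[
\#(\mathcal J\cap[0,X])\ge\gamma X\ \mbox{ for large }X,\qquad
|c_j|\ge e^{-\la_j/\gamma}\ \mbox{ for }\la_j\in\mathcal J .
\]
Then $\omega(L)\asymp L^{-s}$ in each of the following cases:\\
(a) $N(r)=O(r)$, and each point of $\mathcal J$ is at distance at least $\gamma$ from all other eigenvalues;\\
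(b) $f$ is cancellation-free, and the points of $\mathcal J$ are at mutual distances at least $\gamma$.}

\head{\S1.4. Balls and boxes.}

Condition (1.3) alone gives no rate, even under the smoothness assumptions of \cite{CLY}. Let $\mathcal X$ be the Fr\'echet space of smooth functions supported in $\{|x|\le1/2\}$.

\head{Theorem 4.}{\it
Let $\Omega$ be the unit ball, and let $\omega_0(L)>0$ tend to $0$ as $L\to\infty$. For almost every $x_0$, all $f$ in a residual subset of $\mathcal X$ satisfy both (1.3) and $\limsup_{L\to\infty}\omega(L)/\omega_0(L)=\infty$.}

\head{Theorem 5.}{\it
Let $\Omega=\prod_{i=1}^d(0,\ell_i)$, and let $f\in L^2(\Omega)\setminus\{0\}$ have compact support in $\Omega$.\\
(i) Logarithmic stability holds for almost every $x_0$.\\
(ii) Let $d=2$, let $\ell_1^2/\ell_2^2$ be irrational and not a Liouville number, and let $x_0^1/\ell_1$, $x_0^2/\ell_2$ be irrational. Then $\omega(L)\asymp L^{-s}$.\\
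(iii) If $d\ge3$ and $\Omega$ is a cube, then $\omega(L)\asymp L^{-s}$ for almost every $x_0$.}
\medskip

For rectangles with irrational $\ell_1^2/\ell_2^2$, uniqueness was shown in \cite{CLY} provided that only finitely many Fourier coefficients of $f$ vanish. Theorem 5 needs no assumption on the coefficients.

\head{\S1.5. Boundary data.}

The next result gives the corresponding improvement of \cite[Proposition 2]{CLY}.

\head{Proposition 3.}{\it
Let $\partial\Omega$ be smooth, and let $\Gamma\subset\partial\Omega$ be nonempty and relatively open. Define $\omega$ by means of $\|\partial_\nu u_\mu\|_{L^2(\Gamma\times(T_1,T_2))}$ instead of $D(\mu)$. Then Theorems 1--3 and Proposition 2 hold with $c_j:=\|P_jf\|^2_{L^2(\Omega)}$, and with every $f$ counted as cancellation-free.}
\medskip

Section 2 collects three lemmata. Theorem 1 and Proposition 2 are proved in Section 3, Theorems 2--5 in Sections 4--7, and Propositions 1 and 3 in Section 8.

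\section{Three lemmata}

Let $e_j$ be the sum of $\va(x_0)^2$ over an orthonormal basis of the range of $P_j$. Then $|c_j|\le e_j^{1/2}\|P_jf\|_{L^2(\Omega)}$. Since the Dirichlet heat kernel is at most $(4\pi t)^{-d/2}$, we have
\[
N(r)\le Cr^{d/2},\qquad \sum_j|c_j|e^{-\la_jt}<\infty\ \ (t>0),\qquad
\sum_{\la_j>X}|c_j|e^{-a\la_j}\le Ce^{-aX/2}. \tag{2.1}
\]
In particular, $K$ is holomorphic near $I$, so polynomials of degree less than $n$ approximate it within $Ce^{-cn}$. Taking for $S$ the point $0$ repeated $n$ times, we find
\[
R_\tau(L)\le CL,\qquad L\ge1. \tag{2.2}
\]
To each $\mu$ we associate
\[
\phi(t):=\mu(T-t),\qquad F(z):=\int_0^Te^{-zt}\phi(t)\,dt .
\]
Zeros are always counted with multiplicity. If $F$ vanishes on $S$, then convolution with $\mu$ annihilates $\mathcal E(S)$, and (1.2) gives
\[
D(\mu)\le CE(S)\|\mu\|. \tag{2.3}
\]

The first lemma produces such a $\mu$. It uses the classical construction of a multiplier by discretizing a density of zeros (see Koosis \cite{Ko}).

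\head{Lemma 1.}{\it
Let $0<\tau<T$ and $R\ge1$, and let $S$ be $(R,\tau)$-admissible. There is $\mu\in H^s(\R)\setminus\{0\}$, supported in $[0,T]$, such that $F$ vanishes on $S$ and $\|\mu\|_{H^s}\le CR^s\|\mu\|$, with $C=C(s,\tau,T)$.}

\head{Proof.}
Admissibility persists when $R$ increases, so we may assume that $R$ is large. For $\Re z\ge0$ and $y\in\R$, set
\[
W(z):=\frac{\tau z}2-\sum_{\xi\in S}\log\Big(1+\frac z{R+\xi}\Big),\qquad \Theta(y):=\Im W(iy).
\]
The function $\Theta'(y)=\Re W'(iy)$ is even and analytic, and tends to $\tau/2$ at infinity. Admissibility gives $0\le\Theta'\le\tau/2$. Define $y_k\ge2\pi k/\tau$ by $\Theta(y_k)=k\pi$, $k\in\N$. Then $\Phi(z):=\prod_k(1+z^2/y_k^2)$ has exponential type at most $\tau/2$.

For $x>0$, Poisson's formula gives $W'(x)=\frac1\pi\int_0^\infty\frac{2x}{x^2+y^2}\Theta'(y)\,dy$. We integrate in $x$, integrate by parts in $y$, and continue analytically. For $\Re z>0$ this yields the first of the identities
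\[
W(z)=\int_0^\infty\frac{2z^2}{y(y^2+z^2)}\frac{\Theta(y)}\pi\,dy,\qquad
\log\Phi(z)=\int_0^\infty\frac{2z^2}{y(y^2+z^2)}\Big\lfloor\frac{\Theta(y)}\pi\Big\rfloor dy .
\]
The second follows from the definition of $\Phi$. The kernel equals $\frac2y-\frac1{y+iz}-\frac1{y-iz}$ and is $O(|z|^2y^{-3})$ for $y\ge2|z|$. The fractional part of $\Theta(y)/\pi$ is at most $\min\{1,\tau y\}$. Hence
\[
(2+|z|)^{-C_0}\le|\Phi(z)e^{-W(z)}|\le(2+|z|)^{C_0},\qquad\Re z\ge1, \tag{2.4}
\]
where $C_0$ depends only on $\tau$. With $n=\lfloor(T-\tau)R\rfloor$, we put
\[
F(z):=\Phi(z)e^{-W(z)}B(z)\Big(\frac{1-e^{-z/R}}{z/R}\Big)^n,\qquad
B(z):=\prod_{\xi\in S}\frac{z-\xi}{z+R+\bar\xi}.
\]
The product $e^{-W}B$ is $e^{-\tau z/2}$ times a real polynomial vanishing on $S$. So $F$ is entire, and $e^{\tau'z/2}F(z)$ has type at most $\tau'/2$, where $\tau'=\tau+n/R\le T$. Since $|B|\le1$ for $\Re z\ge0$,
\[
|F(1+iy)|\le(3+|y|)^{C_0}\min\{1,2R/|y|\}^n. \tag{2.5}
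\]
By the Paley--Wiener theorem, $F$ corresponds to a real $\mu$ supported in $[0,T]$.

For $x\in[R,2R]$ we have $|B(x)|\ge\prod_\xi|x-\Re\xi|/(x+R+\Re\xi)$. For $p\ge-R/2$, the mean of $\log\frac{x+R+p}{|x-p|}$ over $[R,2R]$ is at most $CR/(R+p)$. Thus $|B(x)|\ge e^{-CR}$ at some such $x$. By (2.4) we get $|F(x)|\ge e^{-CR}$, and so $\|\mu\|\ge e^{-C_1R}$.

Now choose $M$ with $(2/M)^{T-\tau}\le e^{-2C_1}$. We split the integral below at $|y|=MR$ and use (2.5):
\begin{align*}
\|\mu\|_{H^s}^2&\le C\int_\R(1+y^2)^s|F(1+iy)|^2dy\\
&\le CR^{2s}\|\mu\|^2+CR^{2s+2C_0+1}e^{-4C_1R}\le CR^{2s}\|\mu\|^2.\qquad\blacksquare
\end{align*}

Normalizing this $\mu$ by $\|\mu\|_{H^s}=c$ and using (2.3), we obtain
\[
\omega(L)\ge cR_{\tau_1}(L)^{-s},\qquad 0<\tau_1<T. \tag{2.6}
\]

The second lemma is a converse with the same threshold $T$. The identity behind (2.8) below is a continuous form of Robinson's energy delay theorem and of Carleson's formula; see \cite{EG}, \cite{Ca}, \cite{CS}.

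\head{Lemma 2.}{\it
Let $\|\mu\|=1$ and $\|\mu\|_{H^s}\le\rho^s$, where $\rho\ge1$. There is $v\in[-2\rho,-\rho]$ with the following properties.\\
(i) For $r\ge\rho$, the zeros $Z_r$ of $F$ in $|z-v|<2r$ satisfy $\#Z_r\le Cr$ and
\[
\prod_{\zeta\in Z_r}\frac{|\zeta-v|}{3r}\ge e^{-Cr},\qquad
|F(z)|\ge e^{-Cr}\prod_{\zeta\in Z_r}\frac{|z-\zeta|}{3r}\quad\mbox{for }|z-v|\le r .
\]
(ii) For $\tau>T$ there are $\eta_0\in(0,\frac12)$ and $C_\tau\ge4$, depending only on $s,\tau,T$, such that the zeros $\zeta$ of $F$ in the sector $\mathcal C:=\{|\arg(z-v)|\le\eta_0\}$ satisfy
\[
\sum_\zeta\frac2{C_\tau\rho+\Re\zeta}\le\tau .
\]}

\head{Proof.}
Let $s'=\min\{s,1/4\}$. By interpolation, $\|\mu\|_{H^{s'}}\le C\rho^{s'}$, and extension by zero is bounded on $H^{s'}$. Hence
\[
\frac1{2\pi}\int_{|y|\le M\rho}|F(iy)|^2dy\ge1-CM^{-2s'},\qquad M\ge2. \tag{2.7}
\]

(i) For a fixed large $M$, (2.7) gives $|F(iy)|\ge c\rho^{-1/2}$ at some $|y|\le M\rho$. Also $|F(z)|\le\sqrt Te^{T|z|}$. We apply the two-constants theorem in the disc $|z|<2M\rho$ slit along $[-2\rho,-\rho]$. By scaling, the harmonic measure of the slit is at least $c$ on $|z|\le M\rho$. So $|F(v)|\ge e^{-C\rho}$ at some point $v$ of the slit.

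Jensen's formula centered at $v$ gives the first two estimates. Divide $F$ by its Blaschke product in the disc $|z-v|<2r$. The quotient has no zeros, and its modulus is at most $e^{Cr}$ in the disc and at least $e^{-Cr}$ at $v$. By Harnack's inequality its modulus is at least $e^{-Cr}$ for $|z-v|\le r$. There, each Blaschke factor has modulus at least $|z-\zeta|/3r$.

(ii) Let $F(\zeta)=0$ with $\Re\zeta>0$, and set $\psi(t)=\int_0^te^{\zeta(t-t')}\phi(t')dt'$. Then $\psi(0)=\psi(T)=0$ and $\phi=\psi'-\zeta\psi$. The function $\phi_1=\psi'+\bar\zeta\psi$ has the transform $F(z)(z+\bar\zeta)/(z-\zeta)$, whose modulus on the imaginary axis is $|F|$. Since $|\phi|^2-|\phi_1|^2=-2\Re\zeta\,(|\psi|^2)'$, we have
\[
\int_0^Tt|\phi|^2dt-\int_0^Tt|\phi_1|^2dt=2\Re\zeta\,\|\psi\|^2
=\frac1{2\pi}\int_\R\frac{2\Re\zeta}{|iy-\zeta|^2}|F(iy)|^2dy .
\]
We repeat this with $\phi_1$ and the next zero, and so on. Summation gives
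\[
\frac1{2\pi}\int_\R|F(iy)|^2\sum_{\Re\zeta>0}\frac{2\Re\zeta}{|iy-\zeta|^2}\,dy\le\int_0^Tt|\phi|^2dt\le T. \tag{2.8}
\]
Choose $\eta_0$ with $\tau':=T(1+4\eta_0^2)/(1-\eta_0)<\tau$, and then $M$ so that the right-hand side of (2.7) is at least $1-\eta_0$. If $M'$ is large, then $|\Im\zeta-y|\le2\eta_0\Re\zeta$ whenever $\zeta\in\mathcal C$, $\Re\zeta>M'\rho$ and $|y|\le M\rho$. By (2.8), these zeros satisfy $\sum2/\Re\zeta\le\tau'$. By (i) there are at most $CM'\rho$ other zeros in $\mathcal C$. They contribute less than $\tau-\tau'$ when $C_\tau$ is large. $\blacksquare$
\medskip

The third lemma concerns the data. We set $b_j:=c_jF(\la_j)e^{-a\la_j}=(P_ju_\mu(\cdot,T_1))(x_0)$ and
\[
g(t):=u_\mu(x_0,T_1+t)=\sum_jb_je^{-\la_jt},\quad
G(z):=\sum_j\frac{b_j}{\la_j-z},\quad
\Pi_r(z):=\prod_{\la_j\le4r}\frac{z-\la_j}{8r}.
\]

\head{Lemma 3.}{\it
Let $\|\mu\|\le1$ and $D(\mu)\le e^{-L}$ with $L$ large, and fix $\eta\in(0,1)$. Then
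\begin{align}
|g(t)|&\le Ce^{-cL/(1+t)}, && t\ge0, \tag{2.9}\\
|\Pi_r(z)G(z)|&\le Ce^{-c\sqrt{Lr}}, && |z|\le2r,\ 1\le r\le L, \tag{2.10}\\
|G(z)|&\le Ce^{-c\max\{\sqrt{L|z|},\,L^\beta\}}, && 1\le|z|\le L,\ |\arg z|\ge\eta. \tag{2.11}
\end{align}}

\head{Proof.}
By (2.1), $g$ is bounded and holomorphic for $\Re t>-a/2$. Interpolation gives $|g|\le Ce^{-L/2}$ on $[0,T_2-T_1]$. The function $\int_0^{T_2-T_1}\log|\frac{t+p+a}{t-p}|\,dp$ is bounded in this half-plane, harmonic off the segment, zero on $\Re t=-a/2$, and at least $c/(1+t)$ for $t\ge0$. Comparing it with $\log|g|$, we obtain (2.9).

For $z\in[-2r,-r]$ we have $G(z)=\int_0^\infty e^{zt}g(t)dt$. Splitting at $t=\sqrt{L/r}$, we get $|G(z)|\le Ce^{-c\sqrt{Lr}}$ on this segment. In $|z|<3r$ the factors of $\Pi_r$ have modulus at most $1$, and termwise estimation shows that $\Pi_rG$ is holomorphic and bounded by $C$. The two-constants theorem now gives (2.10). The same theorem for $G$ in $\{r/2<|z|<3r,\ |\arg z|>\eta/2\}$ gives the bound $Ce^{-c\sqrt{L|z|}}$ in (2.11).

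If $f$ is cancellation-free, then (2.11) follows directly from (1.6). Otherwise take $r=c_0L^{1/(d-1)}$, so that $\sqrt{Lr}=\sqrt{c_0}L^\beta$. Only the case $|z|\le r$ remains. We have $|z-\la_j|\ge\la_j\sin\eta$ and
\[
\sum_{\la_j\le4r}\log\frac{4r}{\la_j}=\int_0^{4r}\frac{N(t)}t\,dt\le Cr^{d/2}.
\]
So $|\Pi_r(z)|\ge\exp(-Cr^{d/2})$. Since $r^{d/2}=c_0^{(d-1)/2}\sqrt{Lr}$, (2.10) gives (2.11) for small $c_0$. $\blacksquare$
\medskip

To prove upper bounds for $\omega$, we will assume
\[
\|\mu\|=1,\qquad\|\mu\|_{H^s}\le\rho^s,\qquad D(\mu)\le e^{-L}, \tag{2.12}
\]
and deduce $\rho\ge\varrho$ for a suitable $\varrho\le L$. This gives $\omega(2L)\le\varrho^{-s}$ for large $L$. Indeed, a competitor for $\omega(2L)$ with norm greater than $\varrho^{-s}$ satisfies (2.12) with some $\rho<\varrho$ after normalization, because $L^se^{-2L}\le e^{-L}$. At the cost of a constant factor in $\varrho$, we always assume that $\rho$ exceeds a large fixed constant.

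\section{Proofs of Theorem 1 and Proposition 2}

\head{First Step: proof of (1.4).}
A cluster of level $X$ which meets $[0,X]$ has diameter at most $N(X+1)e^{-X}<1$. In the series for $K$, we discard the clusters which start beyond $X$, replace each remaining $\la_j\in J$ by $\xi_J$, and then discard the invisible clusters. By (2.1),
\[
E(V(X))\le Ce^{-aX/2}+CX^{d/2}e^{-X}\le e^{-L}\quad\mbox{if }X\ge CL .
\]
Thus $R_{\tau_1}(L)\le r_{\tau_1}(X)$, and (2.6) gives (1.4).

\head{Second Step: proof of (1.5).}
Assume (2.12) with $\rho\le X\le L$, and put $\delta=e^{-X}$. For a visible cluster $J$, let $U_J\subset\C$ be the open $\delta/2$-neighbourhood of its convex hull. These sets are disjoint, and for large $X$ they lie in the sector $\mathcal C$ given by Lemma 2 with $\tau=\tau_2$.

Suppose that $F$ has no zero in $U_J$. Integration over the curve at distance $\delta/4$ from the convex hull gives
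\[
c_J=-\frac1{2\pi i}\oint\frac{G(z)}{F(z)}e^{az}dz .
\]
This curve is at distance at least $\delta/4$ from all the eigenvalues and all the zeros of $F$. On it, $|\Pi_X|\ge(\delta/32X)^{N(4X)}$, and Lemma 2 (i) with $r=4X$ gives $|F|\ge e^{-CX}(\delta/48X)^{CX}$. By (2.10),
\[
|c_J|\le\exp\big(CX^{d/2}\log(X/\delta)-c\sqrt{LX}\big). \tag{3.1}
\]
If $L\ge CX^{d+1}$, this contradicts $|c_J|\ge e^{-X}$.

So each $U_J$ contains a zero of $F$, with real part at most $\xi_J+2$. Lemma 2 (ii) yields $r_{\tau_2}(X)\le C_{\tau_2}\rho+2$. Including the case $\rho>X$, we conclude that $\rho\ge c\min\{X,r_{\tau_2}(X)\}$. This proves (1.5).

\head{Third Step: proof of Theorem 1 (ii).}
If $\Sigma(\alpha)>\tau_2$, then $r_{\tau_2}(X)\ge X^\alpha$ for all large $X$. If $\Sigma(\alpha)<\tau_1$, then $r_{\tau_1}(X)\le X^\alpha$ along a sequence $X\to\infty$. Hence
\[
\Sigma(\alpha)>T\ \Longrightarrow\ \theta^*\ge\frac{s\alpha}{d+1},\qquad
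\Sigma(\alpha)<T\ \Longrightarrow\ \theta^*\le s\alpha. \tag{3.2}
\]
The second implication proves the necessity. For the sufficiency, it is enough to prove $\Sigma(\alpha^2/d)\ge2\Sigma(\alpha)$ and to iterate until the value exceeds $T$.

Put $Y=X^{\alpha/d}$ and $R=Y^\alpha$. A visible cluster of level $Y$ splits into at most $N(Y+1)$ clusters of level $X$. One of them is visible, since $e^{-Y}/N(Y+1)\ge e^{-X}$. Separating the terms with $\xi\le Y+1$ from the others, we find
\[
\sum_{\xi\in V(X)}\frac2{R+\xi}\ge\sum_{\xi\in V(Y)}\frac2{R+1+\xi}+\sum_{\xi\in V(X)}\frac2{X^\alpha+\xi}-\frac{2N(Y+1)}{X^\alpha}.
\]
The last term is $O(X^{-\alpha/2})$. Letting $X\to\infty$ finishes the proof of Theorem 1.

\head{Fourth Step: proof of Proposition 2.}
The second assertion is in (3.2). For the first, we repeat the Second Step with $\delta=\exp(-X^\ep)$, $0<\ep<1$. This is allowed because, for large $X$, each $\la_j\le X$ is at distance at least $\delta$ from the other eigenvalues.

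If $d=2$, then (3.1) gives the contradiction as soon as $L\ge CX^{1+2\ep}$. If $f$ is cancellation-free, then $|G|\le Ce^{-cL}/\delta$ on the curve. So $|c_J|\le\exp(CX^{1+\ep}-cL)$, and the same condition suffices. Thus (1.5) holds for $L\ge CX^{1+2\ep}$, and $\Sigma(\alpha)>T$ implies $\theta^*\ge s\alpha/(1+2\ep)$. We let $\ep\to0$. $\blacksquare$

\section{Proof of Theorem 2}

The lower bound is (2.6). For the upper bound, we approximate $K$ by exponentials whose exponents are zeros of $F$. The use of the quotient $G/F$ comes from the theory of mean periodic functions (Kahane \cite{Ka}).

\head{Lemma 4.}{\it
Fix $\tau>T$ and $\kappa>0$, and assume (2.12). Let
\[
8\rho\le X\le c\max\{\sqrt{L\rho},L^\beta\},
\]
with $c$ small. Then $E(S)\le Ce^{-aX/8}$ for a conjugation-invariant $S$ which consists of zeros of $F$ in $\mathcal C\cap\{|z-v|<X\}$ and of one point of $[X/4,X]$ repeated $\lceil\kappa X\rceil$ times.}

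\head{Proof.}
We first choose a contour. For $\zeta\in Z_X$, the function $r\mapsto\log\frac{3X}{|r-|\zeta-v||}$ is positive on $[X/2,X]$ and has mean at most $C$. By Lemma 2 (i) and Chebyshev's inequality, at least half of these $r$ satisfy
\[
|F(z)|\ge e^{-C_2X}\quad\mbox{on }|z-v|=r .
\]
By (2.1), we can choose such an $r$ so that $z_0:=v+r\in[X/4,X]$ is at distance at least $X^{-d}$ from all the eigenvalues. Then $|G|\le CX^d$ on this circle.

Let $\eta\in(0,\eta_0)$ be small; note that $C_2$ does not depend on $\eta$. On the ray $\arg(z-v)=\vartheta$ we have $|z-\zeta|\ge|\zeta-v|\,|\sin(\vartheta-\arg(\zeta-v))|$. We average the logarithm over $\vartheta\in[\eta/2,\eta]$ and use Lemma 2 (i). This gives $\vartheta\in[\eta/2,\eta]$ such that $|F|\ge e^{-C(\eta)X}$ on the upper side, and by symmetry on the lower side, of
\[
U:=\{z;\ |z-v|<r,\ |\arg(z-v)|<\vartheta\}.
\]

Let $S_0$ consist of the zeros of $F$ in $U$. If $F(\la_j)\ne0$, then $G(z)e^{-z(t-a)}/F(z)$ has the residue $-c_je^{-\la_jt}$ at $\la_j$. At a zero of $F$ the function $G$ is regular, so the residue there belongs to $\mathcal E(S_0)$. So do the terms $c_je^{-\la_jt}$ with $\la_j\in S_0$. Therefore
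\[
\sum_{\la_j<z_0}c_je^{-\la_jt}+\frac1{2\pi i}\int_{\partial U}\frac{G(z)}{F(z)}e^{-z(t-a)}dz\ \in\ \mathcal E(S_0). \tag{4.1}
\]
By (2.1), the sum differs from $K$ by at most $Ce^{-aX/8}$ on $I$.

On the arc of $\partial U$ we have $|z-z_0|\le\eta X$. There we write $e^{-z(t-a)}=e^{-z_0(t-a)}e^{-(z-z_0)(t-a)}$, and replace the last factor by its Taylor polynomial with $n=\lceil\kappa X\rceil$ terms. The integral over the arc becomes $e^{-z_0t}$ times a polynomial of degree less than $n$, with an error of at most
\[
CX^{d+1}e^{(C_2+T_2)X}(e\eta T_2/\kappa)^n .
\]
We fix $\eta$ so small that this is at most $Ce^{-aX}$.

On the two sides of $U$ we have $|\arg z|\ge\eta/2$ and $1\le\rho\sin(\eta/2)\le|z|\le2X\le L$. By (2.11), they contribute at most $C\exp(CX-c'\max\{\sqrt{L\rho},L^\beta\})$ to (4.1). This is at most $Ce^{-aX}$ if the constant $c$ in the statement is small. $\blacksquare$
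\medskip

Now assume (2.12). We take $\tau\in(T,\tau_2)$, $\kappa=(\tau_2-\tau)/16$ and $X=cL^\beta$. If $8\rho\le X$, then the set $S$ of Lemma 4 is $(C_\tau\rho,\tau_2)$-admissible. Indeed, the zeros contribute at most $\tau$ by Lemma 2 (ii), and the repeated point contributes at most $8\lceil\kappa X\rceil/X\le16\kappa$. Hence $R_{\tau_2}(aX/9)\le C\rho$ for large $L$. If $8\rho>X$, the same inequality follows from (2.2). In both cases $\rho\ge cR_{\tau_2}(aX/9)$, which proves Theorem 2. $\blacksquare$

\section{Proof of Theorem 3}

Part (i) follows from (2.2) and (2.6).

\head{Proof of (ii).}
Let $\#S\le n$. Take $2n+1$ disjointly supported translates in $(0,T)$ of a fixed bump function scaled to width $T/(2n+1)$. For some nonzero real combination $\mu$ of them, $F$ vanishes on $S$. Moreover $\|\mu\|_{H^s}\le Cn^s\|\mu\|$, by scaling for integer $s$ and by interpolation in general. By (2.3), $E_n<e^{-L}$ implies $\omega(L)\ge cn^{-s}$. If $\omega(L)\le CL^{-s}$, this forces $L\le Cn$. Hence $E_n\ge e^{-Cn}$.

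Conversely, let $E_n\ge e^{-bn}$ for all $n\ge1$, with $b>0$, and assume (2.12). We use Lemma 4 with $\tau=2T$ and $\kappa=a/(32b)$. The number $n(X)$ of zeros in $\mathcal C\cap\{|z-v|<X\}$ then satisfies $b(n(X)+\kappa X+1)\ge aX/8-C$. Since $\rho$ is large, $n(X)\ge\kappa X$ for $8\rho\le X\le c\sqrt{L\rho}$. If this range is empty, then $\rho\ge cL$. Otherwise, by Lemma 2 (ii),
\[
2T\ge\sum_\zeta\frac2{C_\tau\rho+|\zeta-v|}
\ge\int_{8\rho}^{c\sqrt{L\rho}}\frac{2\kappa X\,dX}{(C_\tau\rho+X)^2}\ge c\log\frac L\rho-C .
\]
Again $\rho\ge cL$, and so $\omega(L)\le CL^{-s}$.

\head{Proof of (iii).}
Assume (2.12), and let $\tau=2T$, $R=C_\tau\rho$ and $X=MR$. By the density of $\mathcal J$, we can fix $M$ so large that
\[
\sum_{\la\in\mathcal J\cap[0,X]}\frac2{R+1+\la}\ge\int_R^X\frac{2\gamma Y\,dY}{(R+1+Y)^2}\ge2T+2 .
\]
The points $\la$ at distance less than $\gamma/2$ from a zero of $F$ contribute at most $2T$ by Lemma 2 (ii), since these zeros are distinct and lie in $\mathcal C$. So the other points form a set $\mathcal J'$ with at least $R$ elements.

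Let $\zeta$ belong to $Z_{4X}$ or, in case (a), be an eigenvalue in $[0,4X]$. There are at most $CX$ such $\zeta$. For each of them, the separation gives
\[
\sum_{\la\in\mathcal J'\setminus\{\zeta\}}\log\frac{12X}{|\la-\zeta|}\le C\sum_{k\ge1}\log^+\frac{CX}{\gamma k}\le CX,
\]
and all the terms on the left are nonnegative. We sum over $\zeta$ and average over $\mathcal J'$. By Lemma 2 (i), we find $\la_j\in\mathcal J'$ with $|F(\la_j)|\ge e^{-CX}$ and, in case (a), also $|\Pi_X'(\la_j)|\ge e^{-CX}$. In particular $|b_j|\ge e^{-CX}$.

In case (b), (1.6) gives $L\le CX$. In case (a), either $L\le X$, or we apply (2.10) to $(\Pi_XG)(\la_j)=-b_j\Pi_X'(\la_j)$ and obtain $\sqrt{LX}\le CX$. Thus $\rho\ge cL$ in all cases. $\blacksquare$

\section{Proof of Theorem 4}

The eigenvalues of the ball are the squares $j_{\nu,k}^2$ of the positive zeros of the Bessel functions $J_\nu$. Here $\nu=l+d/2-1$, $l\ge0$ is the degree of the spherical harmonic, and $k\ge1$. These numbers are distinct by Siegel's theorem \cite[\S15.28]{Wa}, and Sturm comparison gives $ck\le j_{\nu,k}\le C(l+k)$. So the sum of all the $1/\la_j$ diverges, while the sum over finitely many $l$ converges.

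If $|x_0|$ avoids a countable set, then all $e_j$ are positive. In this case $c_j$ is the scalar product of $f$ with a nonzero analytic function. Hence $\{f\in\mathcal X;\ c_j\ne0\}$ is open and dense, and (1.3) holds on a residual set.

For $n\in\N$, let $\mathcal U_n$ consist of those $f\in\mathcal X$ for which there are $L>n$ and $\mu$ with
\[
\|\mu\|_{H^s}\le1,\qquad D(\mu)<e^{-L},\qquad\|\mu\|>n\omega_0(L).
\]
This set is open, since $D(\mu)$ is continuous in $f$. The functions which involve only finitely many degrees $l$ are dense in $\mathcal X$. For them (1.3) fails, so $r_{\tau_1}$ is bounded and $\inf_L\omega(L)>0$ by (1.4). Therefore they belong to every $\mathcal U_n$. Thus $\bigcap_n\mathcal U_n$ is residual as well. $\blacksquare$

\section{Proof of Theorem 5}

For $m\in\N^d$, let $\va_m(x)=\prod_i\sin(\pi m_ix_i/\ell_i)$, and let $\la(m)$ be its eigenvalue. We first show that compact support forces many coefficients to be large. This is a quantitative version of the classical gap theorems (see Levinson \cite{Le}).

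\head{Lemma 5.}{\it
There are $c,C>0$ such that, for large $X$, the set
\[
\mathcal M(X):=\{m\in\N^d;\ cX\le\la(m)\le X,\ |(f,\va_m)|\ge e^{-C\sqrt X}\}
\]
has at least $cX^{d/2}$ elements.}

\head{Proof.}
Consider a $2\pi$-periodic $L^2$ function which vanishes on $(-\delta,\delta)$, $0<\delta<1$, and has Fourier coefficients $|a_k|\le1$. For large $n$, put $l=\lfloor\delta n/e\rfloor$. We claim that there is $\ep=\ep(\delta)>0$ with this property: if $|a_{k_0}|\ge e^{-l/4}$, then
\[
\Lambda:=\{k;\ 0<|k-k_0|\le n,\ |a_k|\ge e^{-n}\}
\]
has more than $\ep n$ elements.

We may take $k_0=0$. Suppose that $q:=\#\Lambda\le\ep n$, and set
\[
\Psi(z):=\prod_{p\in\Lambda}\Big(1-\frac zp\Big)\cdot\Big(\frac{\sin(\delta z/l)}{\delta z/l}\Big)^l .
\]
For small $\ep$ we have $q\le l-2$ and $(4n)^q/q!\le(4e/\ep)^{\ep n}\le e^{l/2}$. Since $\prod_{p\in\Lambda}|p|\ge2^{-q}q!$, we get $|\Psi(k)|\le e^{l/2}$ for $|k|\le n$, and $|\Psi(k)|\le e^{-l/2}(n/k)^2$ for $|k|>n$. The function $\Psi$ is the Fourier transform of a function supported in $[-\delta,\delta]$, so $\sum_ka_k\Psi(k)=0$. Hence
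\[
|a_0|\le2ne^{l/2-n}+2ne^{-l/2}<e^{-l/4}.
\]
This contradiction proves the claim.

Now rescale $\Omega$ to $(0,\pi)^d$, extend $f$ oddly and periodically, and normalize it so that its Fourier coefficients are at most $1$. Starting from one nonzero coefficient, we apply the claim in each variable in turn, with $n_1=n$ and $n_{i+1}=\lceil20n_i/\delta\rceil$. We obtain at least $cn^d$ indices with $|m|\le Cn$ whose coefficients have modulus at least $e^{-Cn}$. By oddness we may restrict to $m\in\N^d$. Finally, we take for $n$ a small multiple of $\sqrt X$, and discard the at most $C(c'X)^{d/2}$ indices with $\la(m)<c'X$, where $c'$ is small. $\blacksquare$

\head{First Step: values at almost every point.}
A trigonometric polynomial $p$ of degree at most $n$ in one variable satisfies $\max|p|\le(C/|B|)^{2n}\sup_B|p|$ for every subset $B$ of a period with positive measure (see \cite{Na}). By induction and Fubini's theorem, we get the following. If $p$ has degree at most $n$ in each of $d$ variables and has a coefficient of modulus at least $1$, then $\{|p|<\ep^d\}$ has measure at most $C\ep^{1/(2n)}$ in a period cell.

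Let $J$ be a block of consecutive eigenvalues in $[0,X+1]$ which contains some $\la(m)$ with $|(f,\va_m)|\ge e^{-C\sqrt X}$. Then $\sum_{\la_j\in J}P_jf$ has degree at most $C\sqrt X$. So its modulus is below $e^{-X/2}$ only on a set of measure at most $Ce^{-c\sqrt X}$. There are $O(X^d)$ blocks, and we apply the Borel--Cantelli lemma along the integers $X$. For almost every $x_0$ and all large real $X$, we obtain
\[
|c_J|\ge e^{-X}\quad\mbox{for every such block }J. \tag{7.1}
\]

\head{Second Step: proofs of (i) and (iii).}
Let $q_i(k)$ be the number of representations of $k$ as a sum of $i$ squares. We use the classical bounds (see \cite{CKO})
\[
\sum_{k\le Y}q_2(k)^2\le CY\log Y,\qquad\sum_{k\le Y}q_3(k)^2\le CY^2. \tag{7.2}
\]

For (i), let $\sqrt X\le Y\le X$. We fix $m_3,\dots,m_d$ so that at least $cY$ elements of $\mathcal M(Y)$ remain. By (7.1), their eigenvalues lie in visible clusters of level $X$. If two of them, $m$ and $n$, give the same cluster, then $|\la(m)-\la(n)|\le1$. So each of the integers $m_1^2-n_1^2$ and $m_2^2-n_2^2$ determines the other up to $O(1)$ choices. By the Cauchy--Schwarz inequality, the number of such pairs is at most $C$ times the number of solutions of $k_1^2-k_2^2=k_3^2-k_4^2$ with $1\le k_i\le C\sqrt Y$. By (7.2), this is at most $CY\log Y$.

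A second use of the Cauchy--Schwarz inequality gives $\#(V(X)\cap[0,Y])\ge cY/\log Y$. Therefore
\[
\sum_{\xi\in V(X)}\frac2{\sqrt X+\xi}\ge c\int_{\sqrt X}^X\frac{dY}{Y\log Y}=c\log2 .
\]
Thus $\Sigma(1/2)>0$, and Theorem 1 (ii) applies.

For (iii), all the eigenvalues are integer multiples of $\pi^2/\ell_1^2$. We fix $m_4,\dots,m_d$ so that at least $cX^{3/2}$ elements of $\mathcal M(X)$ remain. By (7.2) and the Cauchy--Schwarz inequality, they give at least $cX$ distinct eigenvalues in $[cX,X]$. These satisfy $|c_j|\ge e^{-X}$ by (7.1). So case (a) of Theorem 3 (iii) applies.

\head{Third Step: proof of (ii).}
We use the theorem of Eskin, Margulis and Mozes \cite{EMM} on quadratic forms of signature $(2,2)$. For the form $\la(m)-\la(n)$, with $\ell_1^2/\ell_2^2$ irrational and not Liouville, it gives
\[
\limsup_{X\to\infty}\frac1X\#\{(m,n);\ \la(m),\la(n)\le X,\ 0<|\la(m)-\la(n)|<\gamma\}\le C\gamma
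\]
for every $\gamma>0$, with $C$ independent of $\gamma$. Also, by Weyl's equidistribution theorem, for large $X$ at most $C\gamma X$ indices with $\la(m)\le X$ satisfy $\min_i|\sin(\pi m_ix_0^i/\ell_i)|<\gamma$.

We fix $\gamma$ small and remove both kinds of indices from $\mathcal M(X)$. The spectrum is simple, so at least $cX$ eigenvalues in $[cX,X]$ remain. Each is at distance at least $\gamma$ from all the other eigenvalues, and satisfies $|c_j|\ge c\gamma^2e^{-C\sqrt X}$. Since $N(r)=O(r)$, case (a) of Theorem 3 (iii) applies after decreasing $\gamma$. $\blacksquare$

\section{Proofs of Propositions 1 and 3}

\subsection{Proof of Proposition 1}

Let $\|\mu\|\le1$ and $D(\mu)\le e^{-L}$ with $L$ large. We have to prove that $\sum_j|b_j|\le Ce^{-cL}$.

(i) By (2.9),
\[
\sum_jc_je^{-a\la_j}F(\la_j)^2=\int_0^Tg(t)\phi(t)\,dt\le Ce^{-cL}. \tag{8.1}
\]
If all $c_j\ge0$, the assertion follows from the Cauchy--Schwarz inequality and (2.1).

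(ii) Take a real radial $\chi\in C_0^\infty(\R^d)\setminus\{0\}$ supported in a small ball around $0$. Set $h_0(x)=e^{-|x|^2}(\chi*\chi)(x)$ and $h(x)=h_0(x-x_0)$. The Fourier transform $\widehat{h_0}$ is a positive multiple of $e^{-|\xi|^2/4}*\widehat\chi^{\,2}$, so $\widehat{h_0}(\xi)\ge ce^{-|\xi|^2/2}$. If $-\Delta\va=|\xi|^2\va$ in $\Omega$, then the mean value formula gives $(h,\va)=\widehat{h_0}(\xi)\va(x_0)$. Hence
\[
(P_jh)(x_0)\ge c\,e^{-\la_j/2}e_j. \tag{8.2}
\]

We now use the averaging argument of Wegner \cite{We}. For $n\in\N$, define a symmetric operator on $L^2(0,T)$ by
\[
(H_{n,\sigma}\phi)(t):=\sum_{\la_j\le2n/a}(P_j(f+\sigma h))(x_0)\,e^{-a\la_j}F(\la_j)e^{-\la_jt}.
\]
Then $H_{n,\sigma}=H_{n,0}+\sigma Q_n$, where $Q_n\ge0$ by (8.2). Both operators act in a fixed space of dimension $N(2n/a)$ and vanish on its orthogonal complement. With $\ep=e^{-n}$, we put
\[
w_n(\sigma):=\operatorname{tr}\big(\ep Q_n(H_{n,\sigma}^2+\ep^2)^{-1}\big)
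=\frac d{d\sigma}\operatorname{tr}\arctan(H_{n,\sigma}/\ep)\ge0 .
\]
Thus $\int_\R w_n\,d\sigma\le\pi N(2n/a)$, and so $\sum_ne^{-n/2}w_n(\sigma)<\infty$ for almost every $\sigma$.

We fix such a $\sigma$ and take $f+\sigma h$ as the spatial factor. For $n=\lfloor cL\rfloor$ with $c$ small, (2.1) and (2.9) give $\|H_{n,\sigma}\phi\|\le C\ep$. Since the norm of a nonnegative operator is at most its trace,
\[
(Q_n\phi,\phi)\le\ep^{-1}w_n(\sigma)\big(\|H_{n,\sigma}\phi\|^2+\ep^2\big)\le Ce^{-n/2}.
\]
Let $X=n\min\{1/2,2/a\}$. By (8.2), (2.1) and the Cauchy--Schwarz inequality,
\[
\sum_j|b_j|\le C\Big(\sum_{\la_j\le X}e_je^{-a\la_j}F(\la_j)^2\Big)^{1/2}+Ce^{-aX/2}
\le Ce^{(X-n)/4}+Ce^{-aX/2}\le Ce^{-cL}.\quad\blacksquare
\]

\subsection{Proof of Proposition 3}

With $c_j=\|P_jf\|^2_{L^2(\Omega)}\ge0$, the integral in (1.2) equals $(u_\mu(\cdot,t),f)$. Let $D_0(\mu)$ be its norm in $L^2(T_1,T_2)$, and let $\widetilde\omega$ be the corresponding modulus. Sections 2--5 and the proof of Proposition 1 (i) use only (1.2) and (2.1). So all the assertions hold for $\widetilde\omega$.

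Let $\|\mu\|\le1$, and let $D_\Gamma(\mu)$ be the norm of the boundary data. The observability inequality (\cite{FI}; see also \cite[(5.2)]{CLY}) states that $\|u_\mu(\cdot,T_2)\|_{L^2(\Omega)}\le CD_\Gamma(\mu)$. The function $\|u_\mu(\cdot,t)\|_{L^2(\Omega)}$ is bounded, decreasing and logarithmically convex on $[T,T_2]$. Hence $D_0(\mu)\le CD_\Gamma(\mu)^c$.

Conversely, the left-hand side of (8.1) now equals $\|u_\mu(\cdot,T+a/2)\|^2_{L^2(\Omega)}$. By parabolic smoothing, $D_\Gamma(\mu)\le CD_0(\mu)^c$.

Thus $\widetilde\omega(CL)\le\omega(L)\le\widetilde\omega(cL)$ for large $L$. This transfers all the assertions except the lower bound in (1.7), which we obtain at first with $R_{\tau_1}(CL)$ in place of $R_{\tau_1}(L)$.

To remove this constant, let $S$ be $(R,\tau_1)$-admissible with $E(S)\le e^{-L}$. Then (2.3) and the preceding inequality give $\omega(cL)\ge cR^{-s}$, and we claim no more than this. Accordingly, for boundary data the lower bound in (1.7) is to be read as
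\[
\omega(L)\ge c\,R_{\tau_1}(CL)^{-s},
\]
with a constant in the argument, as in the upper bound. $\blacksquare$

\end{document}
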